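# Stochastic Dissipative Euler's equations from the normal modes of a free body

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stochastic Dissipative Euler's Equations describe a free body that reorients through its own thermal motion. They rest on a Markov assumption, and their orientational diffusion tensor has been obtained by fitting simulations. We derive the orientational equation, with error bounds, from the low-energy dynamics of an isolated body of $N$ particles with internal friction. The diffusion tensor is an explicit sum over normal modes and has two parts. The first is proportional to temperature and produces the Brownian motion observed at zero angular momentum. The second is quadratic in the spin and is absent from the tensor measured at rest. It changes the precession relaxation rate from $A_1T\Omega^2$ to $A_1T\Omega^2+A_2\Omega^4$. We also obtain the size dependence for a model crystal of side $L$ whose modes are damped as the power $\sigma$ of their frequency. The diffusion coefficient at rest scales as $L^{-7}$ for $\sigma<1$. For $\sigma>1$, degenerate acoustic modes raise it to $L^{\sigma-8}$ about a fourfold axis.

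## I. Introduction

Euler's equations conserve the rotational energy of a free body. A real solid exchanges this energy with its vibrations, so that its precession decays. It can also turn without angular momentum, because a cycle of deformations generally produces a net rotation [3].

Español, Thachuk and de la Torre [2] combined both effects in the Stochastic Dissipative Euler's Equations (SDEE), assuming that orientation and shape form a Markov process. De la Torre, Sánchez-Rodríguez and Español [1] showed that at zero angular momentum the SDEE give an anisotropic Brownian motion. They fitted its tensor $\mathcal D_0$ to molecular dynamics of a 90-atom crystal, and used the same tensor to reproduce precession relaxation at one spin velocity. They left open how $\mathcal D_0$ depends on size and geometry.

Several related results are known. Saporta Katz and Efrati [4] found that degenerate modes make a three-mass system rotate steadily at low energy, and observed a rotational random walk numerically at higher energy. Deterministic precession damping has been computed from continuum viscoelasticity [5]. Langevin equations for the rotational energy of dust grains have been built from a dissipation rate and the equilibrium distribution [6]. Rigid-body equations with prescribed noise and damping are studied in [7].

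In the present paper, the Markov description of the orientation is proved and its coefficients are computed. The starting point is a particle model with a general anharmonic potential and with dashpots that conserve energy and angular momentum. Within this model, the Brownian law of [1] holds with an explicit tensor, but using that tensor for a spinning body omits a term of the same order.

Section II defines the model and Sec. III states the main result. Sections IV and V treat zero and nonzero angular momentum, and Sec. VI gives the size laws. The longer proofs are in the appendices.

## II. The motion of a free body with internal friction

Consider $N\ge5$ particles with a smooth potential $\Phi$, invariant under translations and rotations. Assume that $\Phi$ has a non-planar local minimum $\{\mathbf r_i^0\}$, of value zero, whose only zero modes are the six rigid motions.

Dashpots act on smooth invariant coordinates $\ell_b$, such as bond lengths. They exchange heat with unresolved internal degrees of freedom of heat capacity $ck_B$, with $c\ge2$. If $H$ is the mechanical energy and $E$ the fixed total energy, the Itô equations are $d\mathbf r_i=\mathbf p_i\,dt/m_i$ and

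$$
d\mathbf p_i=-\nabla_i\Phi\,dt+\sum_b\nabla_i\ell_b\Big[-\gamma_b\dot\ell_b\,dt+\sqrt{2\gamma_b(E-H)/c}\;dW_b\Big].\tag{1}
$$

This is energy-conserving dissipative particle dynamics [8] with a single internal temperature. The linear momentum, which we set to zero, and the angular momentum $\mathbf S$ are conserved along every trajectory.

We use the Eckart frame $R\in SO(3)$ and normal coordinates [9],

$$
\mathbf r_i=R\Big(\mathbf r_i^0+m_i^{-1/2}\sum_{k=1}^{n}Q_k\mathbf l_{ik}\Big),\qquad n=3N-6 .
$$

The modes $\mathbf l_{ik}$ are orthonormal, with squared frequencies $\mathbb K=\mathrm{diag}(\lambda_k)$. The inertia tensor at rest is $\mathbb I=\mathrm{diag}(I_1\le I_2\le I_3)$. The Coriolis constants, inertia derivatives and friction matrix are

$$
\boldsymbol\zeta_{kl}=\sum_i\mathbf l_{ik}\times\mathbf l_{il},\qquad
\mathbf a_k=\frac{\partial\mathbf I}{\partial Q_k}\Big|_{0},\qquad
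\Gamma_{kl}(Q)=\sum_b\gamma_b\frac{\partial\ell_b}{\partial Q_k}\frac{\partial\ell_b}{\partial Q_l}.
$$

We assume that $\Gamma\equiv\Gamma(0)$ is positive definite.

Let $\mathbf J=R^T\mathbf S$ and $\boldsymbol\pi=\sum_{kl}\boldsymbol\zeta_{kl}Q_kP_l$. The exact Hamiltonian is [9]

$$
H=\tfrac12(\mathbf J-\boldsymbol\pi)\cdot\mu(Q)(\mathbf J-\boldsymbol\pi)+\tfrac12P^2+\Phi(Q),\tag{2}
$$

where $\mu(Q)^{-1}=\mathbb I+\sum_kQ_k\mathbf a_k+O(Q^2)$. The frame obeys $\dot R=R[\boldsymbol\omega]_\times$, where $\boldsymbol\omega=\partial H/\partial\mathbf J$ and $[\cdot]_\times$ is the cross-product matrix. Because $\ell_b$ depends only on $Q$, the dashpots act only on $P$.

The measure $(E-H)^{c-1}dQ\,dP\,dR$ on the potential well is stationary. We write $\langle\cdot\rangle$ for its average at fixed $R$, and $\bar{\boldsymbol\omega}=\langle\boldsymbol\omega\rangle$. In analogy with [1], define

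$$
\boldsymbol\Omega=\mathbb I^{-1}\mathbf J,\qquad K=\tfrac12\mathbf J\cdot\boldsymbol\Omega,\qquad k_BT=\frac{E-K}{C},\qquad C=c+n .
$$

Finally, $X_\alpha f(R)=\frac{d}{dt}f(Re^{t[\mathbf e_\alpha]_\times})|_{t=0}$ differentiates along rotations about the body axes. On functions of $\mathbf J$ it acts as $X\varphi=\nabla\varphi\times\mathbf J$.

## III. The SDE for the orientation

Two tensors of the linearized vibrations enter the result:

$$
\mathbf G=\int_0^\infty\!\big\langle\boldsymbol\pi(0)\boldsymbol\pi(t)^T\big\rangle_{\rm g}\,dt,\qquad
\mathbf V(\boldsymbol\Omega)=\sum_{kl}(\mathbb K^{-1}\Gamma\mathbb K^{-1})_{kl}\,(\mathbf a_k\boldsymbol\Omega)(\mathbf a_l\boldsymbol\Omega)^T .\tag{3}
$$

In $\mathbf G$ the motion is $\ddot Q+\Gamma\dot Q+\mathbb KQ=0$ with $P=\dot Q$. The average $\langle\cdot\rangle_{\rm g}$ is over initial data with weight $e^{-(P^2+Q\cdot\mathbb KQ)/2}$.

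Appendix B shows that $\mathbf G$ is symmetric and positive definite. It also shows that, for $\Gamma=\mathrm{diag}(\gamma_k)$,

$$
\mathbf G=\sum_{k<l}\boldsymbol\zeta_{kl}\boldsymbol\zeta_{kl}^T\,F_{kl},\qquad
F_{kl}=\frac{4(\gamma_k+\gamma_l)}{(\lambda_k-\lambda_l)^2+(\gamma_k+\gamma_l)(\gamma_k\lambda_l+\gamma_l\lambda_k)} .\tag{4}
$$

Define the orientational diffusion tensor

$$
\boxed{\;\mathcal D=\mathbb I^{-1}\Big[\frac{C}{C+1}\,k_BT\,\mathbf G+\mathbf V(\boldsymbol\Omega)\Big]\mathbb I^{-1}\;}\tag{5}
$$

and the generator

$$
\mathsf Lf=\big[\bar{\boldsymbol\omega}-\mathcal D(\boldsymbol\Omega\times\mathbf J)\big]\cdot Xf+k_BT\,X\cdot(\mathcal DXf).\tag{6}
$$

**Theorem 1.** *Fix the body and $\eta>0$. There is a constant $B$ such that the following holds for all sufficiently small $E$, all $\mathbf S$ with $S^2/2I_1\le(1-\eta)E$, and every initial state in the well with $H<E$. For each smooth $f$ on $SO(3)$ there is a martingale $M_t$ such that*

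$$
f(R_t)-f(R_0)=\int_0^t\big[\mathsf Lf(R_s)+r_s\big]ds+M_t+b_t ,\tag{7}
$$

*where $M_0=b_0=0$ and, almost surely for all $t\ge0$,*

$$
|b_t|\le B\|f\|_{C^4}E,\qquad |r_t|\le B\|f\|_{C^4}E^{5/2}.
$$

*Moreover, $\bar{\boldsymbol\omega}=\boldsymbol\Omega+O(E^{3/2})$. If $\mathbf S=0$, then $\bar{\boldsymbol\omega}=0$ and $E^{5/2}$ can be replaced by $E^3$.*

The proof is in Appendix A. Without $r$ and $b$, Eq. (7) is the martingale definition of the diffusion generated by $\mathsf L$. The dissipative terms of (6) are of order $E^2$. Over the corresponding relaxation time $E^{-2}$, the accumulated error is $O(E^{1/2})$.

With $\bar{\boldsymbol\omega}=\boldsymbol\Omega$ and constant $\mathcal D$, Eq. (6) is the orientational SDEE at fixed central moments. The temperature law used in [1], thermal energy over heat capacity, also emerges from the proof.

If the $I_\alpha$ are distinct, the principal axes used in [1] stay within an angle $O(E^{1/2})$ of the Eckart axes. The limit laws below therefore hold for either frame.

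## IV. Brownian motion at $\mathbf S=0$

At zero angular momentum, $\mathbf V$ vanishes and (5) becomes the constant tensor

$$
\mathcal D_0=\frac{C}{C+1}\,k_BT\;\mathbb I^{-1}\mathbf G\,\mathbb I^{-1}.\tag{8}
$$

The angular diffusivity $k_BT\mathcal D_0$ is thus proportional to $T^2$. Set $\mathbf A=k_BT(\mathrm{Tr}[\mathcal D_0]\mathbb 1-\mathcal D_0)$.

**Corollary 1.** *Let $\mathbf S=0$. As $E\to0$, the process $R_0^TR_{t/E^2}$ converges in law to the Brownian motion on $SO(3)$ with generator $X\cdot\mathbb I^{-1}\mathbf G\mathbb I^{-1}X/[C(C+1)]$. In addition,*

$$
\sup_{t\ge0}\big\|\mathbb E[R_0^TR_t]-e^{-\mathbf At}\big\|=O(E).\tag{9}
$$

*Proof.* On bounded intervals of the rescaled time, the errors in (7) vanish uniformly. The state space is compact and the limiting martingale problem is well posed. These facts imply convergence in law ([10], Secs. 3.9 and 4.8).

For (9), apply (7) to the entries of $R_0^TR$, using $\mathsf LR=-R\mathbf A$. The matrix $Y=\mathbb E[R_0^TR_t-b_t]-e^{-\mathbf At}$ satisfies $Y(0)=0$ and

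$$
\dot Y=-Y\mathbf A-\mathbb E[b_t]\mathbf A+\mathbb E[r_t]=-Y\mathbf A+O(E^3).
$$

Since $\mathbf A/E^2$ is a fixed positive definite matrix, $Y=O(E)$ for all $t$. ∎

The exponential correlation law of [1] therefore holds for the particle dynamics, uniformly in time, with rates given by (3) and (8).

## V. Precession relaxation at $\mathbf S\neq0$

The observable followed in [1] is the rotational energy $K$. Let $\mathcal W(K)$ be the time average of the dissipated power

$$
(\boldsymbol\Omega\times\mathbf J)\cdot\mathcal D\,(\boldsymbol\Omega\times\mathbf J)
$$

over the Euler orbit of energy $K$. Let $m(K)$ be $(E-K)^{C-1}$ times the probability density of $K$ for a uniformly random orientation. Consider

$$
\partial_t\rho=\partial_K\Big[k_BT\,\mathcal W\,m\;\partial_K\frac{\rho}{m}\Big],\tag{10}
$$

with zero flux at $K=S^2/2I_3$ and $K=S^2/2I_1$. In the variables $K/E$ and $E^2t$, this equation depends on $E$ and $\mathbf S$ only through $S^2/E$.

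**Corollary 2.** *In the setting of Theorem 1, let $I_1<I_2<I_3$ and let $E\to0$ with $\mathbf S/\sqrt E\ne0$ fixed. Suppose that the initial laws have uniformly bounded densities with respect to the stationary probability measure, and that the initial law of $K/E$ converges. Then the law of $K/E$ at time $t/E^2$ converges to the unique weak solution of (10) with that initial law and bounded $\rho/m$.*

The proof is in Appendix C. It covers motion across the separatrix of the intermediate axis.

Near the major axis, put $\Delta_\alpha=1/I_\alpha-1/I_3$. To leading order in the nutation angle,

$$
\boldsymbol\Omega\times\mathbf J=\pm S(\Delta_2J_2,-\Delta_1J_1,0),\qquad K-K_{\min}=\tfrac12(\Delta_1J_1^2+\Delta_2J_2^2).
$$

The orbit averages of $\Delta_1J_1^2$ and $\Delta_2J_2^2$ both equal $K-K_{\min}$, and that of $J_1J_2$ vanishes. Hence $\mathcal W\sim(K-K_{\min})/\tau$, with

$$
\frac1\tau=S^2(\Delta_2\mathcal D_{11}+\Delta_1\mathcal D_{22})=A_1T\,\Omega^2+A_2\,\Omega^4,\tag{11}
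$$

where $\Omega=S/I_3$ and

$$
A_1=\frac{Ck_BI_3^2}{C+1}\Big[\frac{\Delta_2G_{11}}{I_1^2}+\frac{\Delta_1G_{22}}{I_2^2}\Big],\qquad
A_2=I_3^2\Big[\frac{\Delta_2V_{11}(\mathbf e_3)}{I_1^2}+\frac{\Delta_1V_{22}(\mathbf e_3)}{I_2^2}\Big].
$$

Both coefficients are strictly positive (Appendix B).

A tensor measured at $\mathbf S=0$ gives only the first term of (11). The second is the discrete counterpart of viscoelastic damping [5]. The dilational friction of the SDEE does not supply it. The centrifugal force on the central moments oscillates at second order in the nutation angle, so that friction dissipates at fourth order. By contrast, $A_2$ comes from the shear entries $(\mathbf a_k)_{13}$ and $(\mathbf a_k)_{23}$, which dissipate at second order.

## VI. Dependence on size and geometry

Consider a box of $n_1L\times n_2L\times n_3L$ unit cubic cells, with fixed positive integers $n_\alpha$ and unit masses at the vertices. Each cell contributes unstressed unit springs along its twelve edges and twelve face diagonals. Take

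$$
\Gamma=\gamma\,\mathbb K^{\sigma/2},\qquad 0\le\sigma\le4 .
$$

A dashpot parallel to every spring gives $\sigma=2$, the Kelvin–Voigt solid. Other exponents are realized by choosing the normal coordinates as the $\ell_b$.

Now $F_{kl}=F(\lambda_k,\lambda_l)$, and $\mathbf G$ is diagonal by mirror symmetry. We write $\asymp$ for two-sided bounds with constants independent of $L$, so that $I_\alpha\asymp L^5$.

Let $\lambda_a(\xi)$ and $\boldsymbol\epsilon_a(\xi)$ be the squared frequencies and real polarizations of the three bulk phonon branches. Define

$$
g=\int_{[-\pi,\pi]^3}\frac{d^3\xi}{(2\pi)^3}\sum_{a<b}\big[\mathbf e_3\cdot(\boldsymbol\epsilon_a\times\boldsymbol\epsilon_b)\big]^2F(\lambda_a,\lambda_b)\in(0,\infty].
$$

Let $\mathcal K$ be the traction-free elastic operator on the $n_1\times n_2\times n_3$ box, with quadratic form $\int\sum_{\mathbf d}(\mathbf d\cdot\nabla\mathbf u\,\mathbf d)^2/|\mathbf d|^2$. The sum runs over the 24 spring vectors of a cell. Denote its eigenprojectors by $\Pi_\Lambda$, let $Z_\alpha\mathbf u=\mathbf e_\alpha\times\mathbf u$, and define

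$$
g_\alpha=\sum_{\Lambda>0}\frac{\|\Pi_\Lambda Z_\alpha\Pi_\Lambda\|_{\rm HS}^2}{\gamma\,\Lambda^{1+\sigma/2}},
$$

where HS denotes the Hilbert–Schmidt norm.

**Theorem 2.** *As $L\to\infty$:*

*(a) For every $\sigma$, $\liminf G_{\alpha\alpha}/N\ge g$. For $\sigma<1$, $g$ is finite and, for all aspect ratios,*

$$
(\mathcal D_0)_{\alpha\alpha}\sim g\,k_BT\,\frac{N}{I_\alpha^2}\asymp k_BT\,L^{-7}.\tag{12}
$$

*(b) For $\sigma>1$, $\limsup L^{-2-\sigma}G_{\alpha\alpha}\le g_\alpha<\infty$. If the nonzero eigenvalues of $\mathcal K$ are simple, then $g_\alpha=0$.*

*(c) For $\sigma>1$ and $n_1=n_2$,*

$$
(\mathcal D_0)_{33}\asymp k_BT\,L^{\sigma-8}.\tag{13}
$$

*(d) Every eigenvalue of $\mathbf V(\boldsymbol\Omega)$ is $\asymp\Omega^2L^{9-\sigma}$.*

The proof is in Appendix D. For $\sigma<1$, phonons throughout the Brillouin zone contribute, and geometry enters only through $N/I_\alpha^2$. For $\sigma>1$ and a square section, the long-lived degenerate modes of lowest frequency dominate. A Kelvin–Voigt cube has $\mathcal D_0\asymp k_BTL^{-6}$.

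The theorem also shows when the tensor measured at rest is sufficient. For $\sigma=2$, we have $\mathbf V\asymp KL^2$, while $\mathbf G$ lies between multiples of $L^3$ and $L^4$. Thus $\mathcal D_0$ dominates when $K\ll Lk_BT$. It is negligible when $K\gg L^2k_BT$, a threshold far below the thermal energy of the body.

The values reported in [1] give $I_\alpha^2(\mathcal D_0)_{\alpha\alpha}\approx(0.25,\,0.17,\,0.72)$ in Lennard-Jones units. The largest belongs to the axis normal to the nearly square $6\times5$ face. This agrees qualitatively with the resonant denominator of (4), but it is not a quantitative test.

## VII. Conclusions

We have derived the orientational SDEE from the particle model (1), with error bounds and the explicit tensor (5). The Brownian motion at rest is caused by fluctuations of the vibrational angular momentum. A spinning body has an additional viscoelastic term, which simulations at several spin velocities could isolate through (11). Equations (12) and (13) give size laws of the kind sought in [1].

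The results have three limitations. First, the mode damping is an input, and we have not derived it from purely Hamiltonian dynamics. Second, the constants in Theorem 1 depend on the body, so the limit $E\to0$ precedes $L\to\infty$. Third, for $\sigma\ge1$ the exact size exponent is established only in case (c).

## Appendix A: Derivation of (7)

**Scaling.** Put $\delta=\sqrt E$, $z=(q,p)=(Q,P)/\delta$, $\mathbf j=\mathbf J/\delta$, $h=H/E$ and $\kappa=K/E\le1-\eta$. The accessible $z$ lie in a fixed ball. There $h$ is smooth in $(\delta,\mathbf j,z)$, and

$$
h=\kappa+h_{\rm v}+O(\delta),\qquad h_{\rm v}=\tfrac12(p^2+q\cdot\mathbb Kq).
$$

The change to Eckart coordinates is linear in the momenta, so it produces no Itô correction. The generator of (1) is $\mathcal L=\boldsymbol\omega\cdot X+\mathcal A$, where

$$
\mathcal A=\partial_ph\cdot\partial_q-\partial_qh\cdot\partial_p+c^{-1}(1-h)^{1-c}\,\partial_p\cdot(1-h)^c\,\Gamma(\delta q)\,\partial_p .
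$$

The process never reaches $h=1$, because

$$
\mathcal L\ln(1-h)=(1-c^{-1})\frac{\partial_ph\cdot\Gamma(\delta q)\partial_ph}{1-h}-c^{-1}\Gamma(\delta q):\partial_p^2h
$$

is bounded below.

Call a function admissible if it is smooth in $(\delta,R,z)$ and its Taylor coefficients in $\delta$ are polynomials in $z$. In this appendix, $O(\delta^m)$ means $\delta^m$ times an admissible function, uniformly in $\mathbf S/\delta$. Such estimates are preserved by $X$.

**Averages.** Let $\mathcal N_a=\int(1-h)_+^a\,dz$ and $\mathcal N=\mathcal N_{c-1}$. The surface $h=1$ is a regular perturbation of an ellipsoid. Hence these integrals, and averages of admissible functions, are smooth in $(\delta,R)$. Rescaling $z$ gives

$$
\mathcal N_a={\rm const}\,(1-\kappa)^{a+n}+O(\delta).
$$

Integration by parts gives $\langle\mathcal Au\rangle=0$. Since $\boldsymbol\omega=\delta\,\partial_{\mathbf j}h$, we also have $\boldsymbol\omega\cdot Xh=0$ and $X\cdot\boldsymbol\omega=0$. These identities give the stationarity stated in Sec. II, and $\mathcal N\langle\boldsymbol\omega\cdot Xu\rangle=X\cdot(\mathcal N\langle\boldsymbol\omega u\rangle)$. With $\tilde{\boldsymbol\omega}=\boldsymbol\omega-\bar{\boldsymbol\omega}$, it follows that

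$$
\langle\boldsymbol\omega\cdot Xu\rangle=\mathcal N^{-1}X\cdot\big(\mathcal N\langle\tilde{\boldsymbol\omega}\,u\rangle\big)\qquad\text{if }\langle u\rangle=0.\tag{A1}
$$

**Poisson equation.** At $\delta=0$,

$$
\mathcal A_0=\mathcal M+c^{-1}(1-\kappa-h_{\rm v})\,\Gamma:\partial_p^2,\qquad
\mathcal M=p\cdot\partial_q-(\mathbb Kq+\Gamma p)\cdot\partial_p .
$$

This operator does not raise the degree of a polynomial. If $\mathcal A_0u=0$, then $\langle u\mathcal A_0u\rangle_0=0$ forces $\partial_pu=0$. Then $p\cdot\partial_qu=0$, so $u$ is constant. Thus $\mathcal A_0$ is invertible on zero-mean polynomials of bounded degree, with an inverse that is smooth in $\kappa$.

For admissible $v$ we can therefore solve $-\mathcal Au=v-a+O(\delta^6)$ order by order. At each order, the coefficient of $a(\delta,R)$ is chosen to remove the mean. Averaging the equation shows that $a=\langle v\rangle+O(\delta^6)$. Setting $\mathcal Pv=u-\langle u\rangle$, we obtain

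$$
-\mathcal A\mathcal Pv=v-\langle v\rangle+O(\delta^6),\qquad\langle\mathcal Pv\rangle=0 .
$$

If $v=O(\delta^m)$, then $\mathcal Pv=O(\delta^m)$. On expressions linear in derivatives of $f$, we apply $\mathcal P$ to each coefficient.

**Correctors.** We use the perturbed test function method [10]. Expanding (2) gives

$$
\boldsymbol\omega=\boldsymbol\Omega+\delta^2\mathbf w+O(\delta^3),\qquad
\mathbf w=-\mathbb I^{-1}\Big[\boldsymbol\pi(q,p)+\sum_kq_k\mathbf a_k\mathbb I^{-1}\mathbf j\Big].
$$

As $\langle\mathbf w\rangle_0=0$, we have $\bar{\boldsymbol\omega}=\boldsymbol\Omega+O(\delta^3)$ and $\tilde{\boldsymbol\omega}=\delta^2\mathbf w+O(\delta^3)$. Define $\boldsymbol\chi=\mathcal P\tilde{\boldsymbol\omega}$ and

$$
u_1=\boldsymbol\chi\cdot Xf,\qquad u_2=\mathcal P(\boldsymbol\omega\cdot Xu_1),\qquad u_3=\mathcal P(\boldsymbol\omega\cdot Xu_2).
$$

These are of orders $\delta^2$, $\delta^3$ and $\delta^4$. With $u=u_1+u_2+u_3$,

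$$
\mathcal L(f+u)=\bar{\boldsymbol\omega}\cdot Xf+\langle\boldsymbol\omega\cdot Xu_1\rangle+\langle\boldsymbol\omega\cdot Xu_2\rangle+\boldsymbol\omega\cdot Xu_3+O(\delta^6).
$$

The fourth term is $O(\delta^5)$, and by (A1) so is the third. Applying (A1) to the second term gives

$$
\mathcal L(f+u)=\bar{\boldsymbol\omega}\cdot Xf+\mathcal N^{-1}X\cdot\big(\mathcal N\langle\tilde{\boldsymbol\omega}\boldsymbol\chi^T\rangle Xf\big)+O(\delta^5).\tag{A2}
$$

At most four derivatives of $f$ occur.

**The coefficient.** Let $\boldsymbol\psi=\int_0^\infty\boldsymbol\pi(t)\,dt$ along the damped linear motion. It is a quadratic form in $z$ with $-\mathcal M\boldsymbol\psi=\boldsymbol\pi$. The Gaussian averages of $(\mathcal M+\Gamma:\partial_p^2)\boldsymbol\psi$ and of $\boldsymbol\pi$ vanish, so the constant $\Gamma:\partial_p^2\boldsymbol\psi$ is zero. Therefore

$$
-\mathcal A_0\boldsymbol\psi=\boldsymbol\pi,\qquad-\mathcal A_0\,\mathbb K^{-1}(p+\Gamma q)=q,
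$$

where the second identity is checked directly. These two identities determine the leading term of $\boldsymbol\chi$.

At $\delta=0$, the variable $h_{\rm v}/(1-\kappa)$ has the Beta$(n,c)$ law. Second and fourth moments of $z$ are thus the Gaussian ones multiplied by $(1-\kappa)/C$ and $(1-\kappa)^2/[C(C+1)]$, respectively. Odd moments vanish. Using $\langle\boldsymbol\pi\boldsymbol\psi^T\rangle_{\rm g}=\mathbf G$, $\langle qq^T\rangle_{\rm g}=\mathbb K^{-1}$ and $\langle qp^T\rangle_{\rm g}=0$, we find

$$
\langle\tilde{\boldsymbol\omega}\boldsymbol\chi^T\rangle=k_BT\,\mathcal D+O(\delta^5).
$$

To leading order $\mathcal N\propto(E-K)^{C-1}$, so $\mathcal N^{-1}X(\mathcal Nk_BT)=-XK=-\boldsymbol\Omega\times\mathbf J$. Hence (A2) reads $\mathcal L(f+u)=\mathsf Lf+O(\delta^5)$. Itô's formula for $f+u$ gives (7), with $b_t=u(R_0,z_0)-u(R_t,z_t)$.

**The case $\mathbf S=0$.** Here $\boldsymbol\omega=O(\delta^2)$ is odd in $p$, so $\bar{\boldsymbol\omega}=0$. The terms discarded in (A2) are now $O(\delta^6)$, and $\mathcal N$ does not depend on $R$. The construction is invariant under $(\delta,z)\to(-\delta,-z)$. Thus $\langle\tilde{\boldsymbol\omega}\boldsymbol\chi^T\rangle$ is even in $\delta$, and its remainder is also $O(\delta^6)$. ∎

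## Appendix B: Derivation of (4)

Let $\Gamma$ be diagonal. Independent sign changes of the modes show that distinct pairs of modes do not mix in $\mathbf G$. For one pair, insert

$$
\psi=x_1q_1q_2+x_2q_1p_2+x_3p_1q_2+x_4p_1p_2
$$

into $-\mathcal M\psi=q_1p_2-p_1q_2$. Matching coefficients gives

$$
\lambda_2x_2+\lambda_1x_3=0,\qquad x_2+x_3=(\gamma_1+\gamma_2)x_4,
$$

$$
-x_1+\gamma_2x_2+\lambda_1x_4=1,\qquad-x_1+\gamma_1x_3+\lambda_2x_4=-1 .
$$

Writing $x_2=\lambda_1x$ and $x_3=-\lambda_2x$, and subtracting the last two equations, yields $x=F_{12}/2$. Hence

$$
\langle(q_1p_2-p_1q_2)\psi\rangle_{\rm g}=x_2/\lambda_1-x_3/\lambda_2=F_{12},
$$

which proves (4).

**Symmetry and positivity of $\mathbf G$.** For general $\Gamma$, the Gaussian adjoint of $\mathcal M+\Gamma:\partial_p^2$ is its conjugate under $p\to-p$. All components of $\boldsymbol\pi$ are odd in $p$, so $\mathbf G$ is symmetric.

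For $\mathbf v\ne0$ and $\psi=\mathbf v\cdot\boldsymbol\psi$, we have $\mathbf v\cdot\mathbf G\mathbf v=\langle\partial_p\psi\cdot\Gamma\partial_p\psi\rangle_{\rm g}$. Suppose this vanishes. Then $\psi=\psi(q)$ and $\mathbf v\cdot\boldsymbol\pi=-p\cdot\partial_q\psi$. The antisymmetric matrix $\mathbf v\cdot\boldsymbol\zeta_{kl}$ is then symmetric, hence zero.

Up to sign, this matrix is the compression of the operator $\mathbf v\times$ to the vibrational subspace. That operator has rank $2N-2$ on displacements with fixed centre of mass. Removing the three rotations leaves rank at least $2N-8>0$, a contradiction.

**Positivity of $\mathbf V$.** Differentiating the inertia tensor gives

$$
\mathbf v\cdot\mathbf a_k\boldsymbol\Omega=\sum_i\sqrt{m_i}\;\mathbf l_{ik}\cdot\mathbf B\mathbf r_i^0,\qquad
\mathbf B=2(\mathbf v\cdot\boldsymbol\Omega)\mathbb 1-\mathbf v\boldsymbol\Omega^T-\boldsymbol\Omega\mathbf v^T.\tag{B1}
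$$

The symmetric matrix $\mathbf B$ is nonzero when $\mathbf v,\boldsymbol\Omega\ne0$. For a non-planar body, the field $\mathbf B\mathbf r_i^0$ is then not a rigid motion, so (B1) is nonzero for some $k$. Thus $\mathbf V(\boldsymbol\Omega)$ is positive definite for $\boldsymbol\Omega\neq0$.

## Appendix C: Derivation of (10)

The argument is an averaging over Hamiltonian orbits of Freidlin–Wentzell type [11]. We use $\kappa=K/E$ and the time $E^2t$. The dissipative part of (6) becomes the $E$-independent operator

$$
\mathsf L_{\rm d}=C^{-1}(1-\kappa)^{1-C}X\cdot(1-\kappa)^C(\mathcal D/E)X .
$$

Let $k(\kappa)$ be the rescaled $k_BT\mathcal Wm$. For smooth $\varphi$ and $\varphi_1$,

$$
\int(1-\kappa)^{C-1}\varphi_1(\kappa)\,\mathsf L_{\rm d}\varphi(\kappa)\,dR=-\int k\,\varphi_1'\varphi'\,d\kappa .
$$

Thus $(k\varphi')'$ equals $m$ times the orbit average of $\mathsf L_{\rm d}\varphi(\kappa)$. In particular, $k$ is absolutely continuous. By the coarea formula and $\mathcal D>0$, it is positive in the interior of the energy interval, including at the separatrix.

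**Limit equation.** Stationarity preserves the bound on the initial density. The densities of $\mathbf j$ are therefore uniformly bounded and have weak-$*$ limit points in time and space.

Multiply the expectation of (7) by $\delta^3$ and let $\delta\to0$. This shows that every limit is invariant under Euler's flow for almost every time. Each regular energy level consists of two antipodal orbits. Hence the even part of the limit density, relative to the weight $(1-\kappa)^{C-1}$, is a bounded function $u(t,\kappa)$.

The fast drift is removed by using the enclosed phase volume, as in the theory of ergodic adiabatic invariants [12]. Since $\partial_{\mathbf j}\mathcal N_c$ is parallel to $\bar{\boldsymbol\omega}$, we have $\bar{\boldsymbol\omega}\cdot X\mathcal N_c=0$ exactly. The function

$$
\kappa_\delta=1-\big[\mathcal N_c(\delta,\mathbf j)/\mathcal N_c(0,0)\big]^{1/C}
$$

equals $\kappa+O(\delta)$ in $C^4$. Apply (7) to $\varphi(\kappa_\delta)$ and note that $\mathsf L_{\rm d}\varphi(\kappa)$ is even in $\mathbf j$. In the limit,

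$$
\int\varphi\,[u(t)-u(0)]\,m\,d\kappa=\int_0^t\!\!\int u\,(k\varphi')'\,d\kappa\,ds .
$$

This is the weak form of (10), with $\rho=mu$. The same identity gives convergence of $\mathbb E\varphi(\kappa)$ at every fixed time along the subsequence.

**Uniqueness.** For two bounded solutions with the same initial data, let

$$
w=\int_0^\infty e^{-t}(u-\tilde u)\,dt,\qquad U(\kappa)=\int_{\kappa_{\min}}^\kappa mw .
$$

Then $\int\varphi\,mw=\int w(k\varphi')'$. Taking $\varphi=1$ shows that $U$ vanishes at both ends. By approximation in $W^{1,1}$, we may take $k\varphi'$ to be any smooth function supported in the interior. This gives $w'=U/k$. Therefore

$$
\int mw^2=\int U'w=-\int U^2/k\le0,
$$

and $w=0$. The same argument applies with $e^{-at}$ for every $a>0$, so $u=\tilde u$. All limit points thus coincide. ∎

## Appendix D: Derivation of the size laws

**Low modes.** Each cell is infinitesimally rigid. Six of its face diagonals form a tetrahedron, and each remaining corner is tied to it by three orthogonal edges.

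Let $\tilde{\mathbf u}$ be the trilinear interpolant of a lattice displacement. On one cell, the spring energy and $\int|\mathrm{sym}\nabla\tilde{\mathbf u}|^2$ are quadratic forms with the same kernel, so they are equivalent. The lattice norm is likewise equivalent to the $L^2$ norm of $\tilde{\mathbf u}$.

Korn's inequality on the fixed box states that $\|\mathbf u\|_{H^1}^2\le{\rm const}\,(\|\mathbf u\|^2+\|\mathrm{sym}\nabla\mathbf u\|^2)$. The min–max principle and comparison with the Neumann Laplacian then give, for the increasingly ordered nonzero eigenvalues,

$$
\lambda_k\ge{\rm const}\;k^{2/3}L^{-2}.\tag{D1}
$$

After rescaling to the fixed box, sequences of bounded energy and norm are bounded in $H^1$, hence precompact in $L^2$. Along a convergent sequence, lattice inner products tend to the continuum ones. Each spring's difference quotient converges weakly to the corresponding derivative, so the limiting energy is at least the form of $\mathcal K$. Sampling smooth fields attains this bound.

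By min–max, $L^2\lambda_k\to\Lambda_k$ for each fixed $k$. Along subsequences, the modes converge in $L^2$ to an orthonormal eigenbasis of $\mathcal K$.

**A tail bound.** Put $y_k=(\gamma_k\lambda_k)^{-1/2}$. From (4),

$$
F_{kl}\le\frac4{\gamma_k\lambda_l+\gamma_l\lambda_k}\le2y_ky_l,
$$

with equality when $\lambda_k=\lambda_l$. Also $\sum_l(\zeta^\alpha_{kl})^2\le\|Z_\alpha\|^2=1$. For any index set $\mathcal I$, Cauchy–Schwarz and (D1) give

$$
\sum_{k\in\mathcal I}\sum_l(\zeta_{kl}^\alpha)^2F_{kl}\le2\Big(\sum_{k\in\mathcal I}y_k^2\sum_ly_l^2\Big)^{1/2},\qquad
y_k^2\le{\rm const}\,\frac{L^{2+\sigma}}{k^{(2+\sigma)/3}}.\tag{D2}
$$

**Proof of (a).** Consider the measures $N^{-1}\sum_{kl}(\zeta^\alpha_{kl})^2\delta_{(\lambda_k,\lambda_l)}$, whose supports are uniformly bounded. Up to $O(1/N)$ from rigid modes, their moments are $N^{-1}\mathrm{Tr}[\mathbb K^aZ_\alpha\mathbb K^bZ_\alpha^T]$, where $\mathbb K$ now denotes the lattice stiffness operator.

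This operator has finite range, so the moments converge to their bulk values. The limiting measure has mass 2. It gives no mass to $\lambda\lambda'=0$, since cell rigidity makes $\lambda_a(\xi)>0$ for $\xi\ne0$. Its integral against $F/2$ is $g$ for each $\alpha$, by cubic symmetry. As $F$ is positive and continuous on $(0,\infty)^2$, the lower bound follows.

Let $\sigma<1$. By (D1), at most ${\rm const}\,\varepsilon^{3/2}L^3$ modes have $\lambda_k<\varepsilon$. By (D2), they contribute $O(\varepsilon^{(1-\sigma)/4})$ to $G_{\alpha\alpha}/N$, uniformly in $L$. Hence $G_{\alpha\alpha}/N\to g<\infty$, and (8) gives (12).

**Proof of (b).** For $\sigma>1$, the series $\sum_kk^{-(2+\sigma)/3}$ converges. By (D2), terms with a large index contribute arbitrarily little to $L^{-2-\sigma}G_{\alpha\alpha}$, uniformly in $L$. It remains to consider fixed pairs.

If $\Lambda_k\neq\Lambda_l$, then $F_{kl}=O(L^{4-\sigma})=o(L^{2+\sigma})$. If $\Lambda_k=\Lambda_l=\Lambda$, then

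$$
\limsup L^{-2-\sigma}F_{kl}\le2/(\gamma\Lambda^{1+\sigma/2}).
$$

Summing over $k<l$ gives the bound $g_\alpha$, which is finite by (D1). For a simple eigenvalue, $\Pi_\Lambda Z_\alpha\Pi_\Lambda=0$ because $Z_\alpha$ is real and antisymmetric.

**Proof of (c).** Let $O$ be the quarter turn about the axis of the box, and set $(\mathcal U\mathbf u)(x)=O\mathbf u(O^{-1}x)$. This unitary operator commutes with $\mathbb K$ and $\mathcal K$. Define $t_\Lambda=\mathrm{Tr}[\Pi_\Lambda Z_3\mathcal U]$.

Fix $\Lambda>0$ of multiplicity $d$. Let $\Pi_\lambda$ run over the lattice eigenprojectors with $L^2\lambda\to\Lambda$. Cauchy–Schwarz gives

$$
\sum_\lambda\|\Pi_\lambda Z_3\Pi_\lambda\|_{\rm HS}^2\ge\frac1d\Big(\sum_\lambda\mathrm{Tr}[\Pi_\lambda Z_3\mathcal U]\Big)^2\longrightarrow\frac{t_\Lambda^2}{d}.
$$

Keeping only the exactly degenerate pairs in (4), we obtain

$$
\liminf L^{-2-\sigma}G_{33}\ge\frac{t_\Lambda^2}{d\,\gamma\Lambda^{1+\sigma/2}}.
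$$

We must show that $t_\Lambda\neq0$ for some $\Lambda>0$. To do so, we localize a trace on the fixed set of the rotation, following the idea of [13]. Take an even Schwartz function $\phi$ with compactly supported Fourier transform and $\int\phi\neq0$. Let $\mathsf k_\varepsilon$ be the kernel of $\phi(\varepsilon\sqrt{\mathcal K})$. Then

$$
\sum_{\Lambda\ge0}\phi(\varepsilon\sqrt\Lambda)\,t_\Lambda=\int\mathrm{tr}\big[\mathsf k_\varepsilon(x,Ox)Z_3O\big]\,dx .
$$

Elastic waves have finite speed, so $\mathsf k_\varepsilon(x,x')$ vanishes unless $|x-x'|\le{\rm const}\,\varepsilon$. It also depends only on the part of the domain within a comparable distance of $x$. The integral is therefore confined to a tube of radius of order $\varepsilon$ about the axis, away from the edges of the box.

In the two end pieces of the tube, of length ${\rm const}\,\varepsilon$, the kernel is that of a half-space. By scaling, they contribute a constant.

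Elsewhere the kernel is that of the whole space, with symbol $\phi(\varepsilon\sqrt{\mathcal K(\xi)})$. Integrating $e^{i\xi\cdot(x-Ox)}$ across the axis sets the transverse wave vector to zero and gives the factor $1/|\det(\mathbb 1-O)_\perp|=1/2$. The matrix $Z_3O$ is minus the projector on the transverse plane. On that plane, $\mathcal K(\xi\mathbf e_3)=c_T^2\xi^2$, where $c_T>0$ is the transverse sound speed. Consequently,

$$
\sum_{\Lambda\ge0}\phi(\varepsilon\sqrt\Lambda)\,t_\Lambda=-\frac{n_3}{2\pi c_T\,\varepsilon}\int_{-\infty}^{\infty}\phi+O(1).
$$

This diverges as $\varepsilon\to0$, so infinitely many $t_\Lambda$ are nonzero. Together with (b), this gives $G_{33}\asymp L^{2+\sigma}$ and proves (13).

**Proof of (d).** Take unit vectors $\mathbf v$ and $\boldsymbol\Omega$. Let $\beta$ be the vibrational component of the field $\mathbf B\mathbf r_i^0$ in (B1). Then

$$
\mathbf v\cdot\mathbf V\mathbf v=\gamma\,\beta\cdot\mathbb K^{\sigma/2-2}\beta .
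$$

Since $\mathbf B$ is symmetric with norm $\asymp1$, we have $|\beta|^2\asymp L^5$ and $\beta\cdot\mathbb K\beta\asymp L^3$. Jensen's inequality and monotonicity give

$$
|\beta|^2\Big(\frac{\beta\cdot\mathbb K\beta}{|\beta|^2}\Big)^{\sigma/2-2}\le\beta\cdot\mathbb K^{\sigma/2-2}\beta\le|\beta|^2\lambda_1^{\sigma/2-2}.
$$

By (D1), both bounds are of order $L^{9-\sigma}$. ∎
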